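\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ro}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Systems in porous medium: a short proof]{Systems in porous medium:\\ a short proof of well-posedness and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kuusi, Monsaingeon and Videman on existence, uniqueness and H\"older regularity for a degenerate parabolic system of competitive adsorption. The oscillation estimate for the total density comes from spherical means and a single differential inequality, with no De Giorgi iteration, logarithmic estimate or Harnack inequality. The energy estimate for the species comes from one pointwise identity, which also removes a second order hypothesis on the isotherm.
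\end{abstract}
\maketitle

\section{Introduction}

Solutes carried by groundwater compete for the adsorption sites of the surrounding rock. Kuusi, Monsaingeon and Videman \cite{KMV} described the concentrations $\mathbf z=(z_1,\dots,z_N)$ of $N$ such species by the system
\begin{equation}\label{eq:model}
\partial_t\mathbf b(\mathbf z)=\Delta\mathbf z+\mathbf f .
\end{equation}
Their model case is the Freundlich isotherm $\mathbf b(\mathbf z)=(\phi+(1-\phi)|\mathbf z|_1^{p-1})\mathbf z$, where $0\le\phi<1$, $0<p<1$ and $|\mathbf z|_1=\sum_i|z_i|$. They showed that the Cauchy--Dirichlet problem has a unique solution and that this solution is H\"older continuous. The purpose of this note is to prove their theorem by simpler means.

\subsection{General isotherms}
As in \cite{KMV}, let $\mathbf b(\mathbf z)=\beta(|\mathbf z|_1)\,\mathbf z/|\mathbf z|_1$, where $\beta$ is an increasing bijection of $[0,\infty)$ whose inverse $\Phi=\beta^{-1}$ belongs to $C^1([0,\infty))$ and satisfies
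\begin{equation}\label{H2}\tag{$H_2$}
1\le\frac{s\Phi'(s)}{\Phi(s)}\le\frac1a\qquad\text{for }s>0,
\end{equation}
with some $a\in(0,1)$. Equivalently, $a\le r\beta'(r)/\beta(r)\le1$ for $r>0$. In particular $\beta(r)/r$ is nonincreasing, and
\begin{equation}\label{eq:growth}
\Phi(s)\ \text{ lies between }\ \Phi(1)s\ \text{ and }\ \Phi(1)s^{1/a}.
\end{equation}
The quotient $\Phi(s)/s$ is extended to $s=0$ by continuity. We shall not need the further hypothesis $(H_3)$ of \cite{KMV}, namely $s\Phi''(s)/\Phi'(s)\ge-1/a$.

\subsection{The Cauchy--Dirichlet problems}
Fix $T>0$ and a bounded open set $\Omega\subset\R^n$ with smooth boundary, and put $Q_T=\Omega\times(0,T)$, $\Sigma_T=\partial\Omega\times(0,T)$. In terms of the densities $\mathbf u=\mathbf b(\mathbf z)$ and of
\[
w=|\mathbf u|_1,\qquad \ro=\Phi(w)/w,
\]
the problem for \eqref{eq:model} reads
\begin{equation}\label{eq:u}
\partial_t\mathbf u=\Delta(\ro\mathbf u)+\mathbf f\ \text{ in }Q_T,\qquad
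\mathbf u(\cdot,0)=\mathbf u^0,\qquad
\ro\mathbf u=\mathbf z^D\ \text{ on }\Sigma_T .
\end{equation}
All data and solutions are componentwise non-negative. Adding the equations therefore gives
\begin{equation}\label{GPME}\tag{GPME}
\partial_tw=\Delta\Phi(w)+F\ \text{ in }Q_T,\qquad
w(\cdot,0)=w^0,\qquad
\Phi(w)=g^D\ \text{ on }\Sigma_T,
\end{equation}
with $F=|\mathbf f|_1$, $w^0=|\mathbf u^0|_1$ and $g^D=|\mathbf z^D|_1$. One assertion below assumes that each $z_i^D$ is the trace of a function
\begin{equation}\label{eq:bdry}
0\le Z_i^D\in L^\infty(Q_T)\cap L^2(0,T;H^1(\Omega))\quad\text{with}\quad\partial_tZ_i^D\in L^\infty(Q_T).
\end{equation}

\subsection{Main results}
The following statement is \cite[Theorem 1.1]{KMV}, except that $(H_3)$ is dropped and (iii) no longer requires \eqref{eq:bdry}. The notions of solution are recalled in Section~\ref{sec:weak}.

\begin{theorem}\label{thm:main}
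Assume \eqref{H2}, and let $0\le u_i^0,\,z_i^D,\,f_i\le M$ for $i=1,\dots,N$. There are $\alpha=\alpha(a,n)\in(0,1)$ and $C=C(a,T,n,N,M,\Phi(1))$ such that the following holds for all $0<\tau<T$ and $\Omega'\subset\subset\Omega$, with $d'=\dist(\overline{\Omega'},\partial\Omega)$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:u} has exactly one non-negative bounded very weak solution $\mathbf u$, and $w=|\mathbf u|_1$ is the only such solution of \eqref{GPME}.
\item[(ii)] The solution is locally H\"older continuous:
\begin{equation}\label{eq:holder}
\|\mathbf u\|_{C^{\alpha,\alpha/2}(\Omega'\times(\tau,T))}\le C\big(1+1/d'+1/\sqrt\tau\big).
\end{equation}
\item[(iii)] It is a local weak energy solution:
\begin{equation}\label{eq:energy}
\|\nabla(\ro u_i)\|_{L^2(\Omega'\times(0,T))}\le C|\Omega|^{1/2}(1+1/d'),\qquad i=1,\dots,N.
\end{equation}
\item[(iv)] If \eqref{eq:bdry} holds, then $w$ is a global weak energy solution of \eqref{GPME}.
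\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{KMV} the function $\Phi$ and the set $\Omega$ are fixed, and the dependence of the constants on $\Phi(1)$ and $|\Omega|$ is not displayed. Neither can be avoided. For $\Phi(s)=\eps s$, $\mathbf f=0$ and $\mathbf z^D=0$, the solution tends to $\mathbf u^0$ as $\eps\to0$, and $\mathbf u^0$ may have a jump. Repeating one solution on $j$ disjoint balls multiplies the left side of \eqref{eq:energy} by $\sqrt j$.
\end{remark}

The main difficulty is (ii). For the scalar porous medium equation, H\"older continuity goes back to Caffarelli and Friedman \cite{CF} and to DiBenedetto and Friedman \cite{DF}. The proof in \cite{KMV} follows the intrinsic scaling method of \cite{DF}, as does the later scalar work \cite{HM}. It separates a degenerate from a nondegenerate alternative, and uses two De Giorgi iterations, a logarithmic estimate, the weak Harnack inequality and the De Giorgi--Nash--Moser theorem. For scalar equations, Liao \cite{Liao} replaced the alternatives and the logarithmic estimate by expansion of positivity, which again rests on De Giorgi iteration. Related but different systems are studied in \cite{BBMV,KL}.

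Our proof takes advantage of the fact that the spatial operator is the Laplacian. The formula for spherical means shows that $v=\Phi(w)$ is almost constant, at some time, on some ball of controlled radius \emph{with prescribed center}. Starting from that time, the part of $v$ lying below an explicit barrier dies out in finite time, by Nash's inequality. This reduces the oscillation (Lemma~\ref{lem:osc}). The argument is symmetric under reflection of $v$, and it is the same whether or not $v$ is close to zero. The species are then handled by integrating their equations in time and applying the linear Schauder estimate. In this way we never meet the term $\dive(u_i\nabla\ro)$, which is left implicit in the proof of \cite[Proposition 2.3]{KMV}. The other assertions also become shorter: (iii) follows from one identity for the fraction $u_i/w$, and both uniqueness statements follow from Parseval's formula.

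The ingredients have precedents. From \cite{KMV} we keep the approximation by positive solutions and the idea of finding $w$ before $\mathbf u$, and from \cite{DF} the intrinsic cylinders. Choosing a good radius from an energy weighted by Green's function is a device from elliptic systems \cite{HW,GH}. Our barrier is of the kind used by Krylov and Safonov \cite{KS}. Extinction through an energy inequality is a classical method \cite{ADS}, and it is combined with Nash's inequality in \cite{CG}. Differential inequalities take the place of De Giorgi's iteration in \cite{Tilli,PV}. The quantity $u_i^2/w$ is a relative entropy in the sense of \cite{MMP}. The passage to an equation in nondivergence form for a potential is used for reaction-diffusion systems in \cite{CGV}. Finally, the uniqueness proof is a form of Brezis' monotonicity in $H^{-1}$ \cite{Brezis}. What we add is their combination, above all in Lemma~\ref{lem:osc}.

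\subsection{Classical background}\label{sec:tools}
For $X=(x,t)$ we write $|X|=\max\{|x|,|t|^{1/2}\}$, and we set $P_r=\overline{B_r}\times[-r^2,0]$. The norm of $C^{\gamma,\gamma/2}(P)$ is $\|h\|_{\gamma;P}=\sup_P|h|+[h]_{\gamma;P}$, where $[h]_{\gamma;P}=\sup_{X\ne Y}|h(X)-h(Y)|/|X-Y|^\gamma$. Besides the maximum principle, Poincar\'e's inequality and the eigenfunctions of the Dirichlet Laplacian, we use three textbook facts.

\begin{enumerate}
\item[(A)] \emph{Smooth solvability} \cite[Theorems IV.5.2 and V.6.1]{LSU}. Consider a linear uniformly parabolic equation with coefficients in $C^\infty(\overline{Q_T})$, or the equation $\partial_tw=\dive(A(w)\nabla w)+F$ with $A$ smooth, positive and constant outside a compact set. For smooth data, compatible to all orders on $\partial\Omega\times\{0\}$, the Cauchy--Dirichlet problem has a unique solution in $C^\infty(\overline{Q_T})$.
\item[(B)] \emph{Linear estimates} \cite[Chapter IV]{LSU}. Let $0<\gamma<1$. If $f$ is bounded and vanishes outside $P_1$, its heat potential $p$ satisfies $\|p\|_{\gamma;P_1}\le C(n,\gamma)\sup|f|$. If $U$ is a bounded classical solution of $\partial_tU=A\Delta U+h$ in $B_1\times(-1,0]$, with $A\ge1/2$ and $\|A\|_{\gamma;P_1}\le3$, then
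\[
\|\Delta U\|_{\gamma;P_{1/2}}\le C(n,\gamma)\big(\sup|U|+\|h\|_{\gamma;P_1}\big).
\]
\item[(C)] \emph{Nash's inequality} \cite{Nash}. For $g\in H_0^1(B_1)$,
\[
\|g\|_2^{2+4/n}\le C(n)\|\nabla g\|_2^2\,\|g\|_1^{4/n}.
\]
\end{enumerate}
As in \cite{KMV}, (A) only supplies approximate solutions. No estimate is taken from it.

\subsection{The content}
Section~\ref{sec:smooth} constructs smooth solutions and proves the energy and H\"older estimates for them. Section~\ref{sec:weak} establishes uniqueness and passes to the limit.

\section{Smooth solutions and a priori estimates}\label{sec:smooth}

In this section $\Phi$ is also smooth on $(0,\infty)$, and the data have the form
\begin{equation}\label{eq:lift}
u_i^0=\frac\delta N+\hat u_i,\qquad z_i^D=\frac{\Phi(\delta)}N+\hat z_i,\qquad 0<\delta\le1,
\end{equation}
where $\hat u_i\in C_c^\infty(\Omega)$, $\hat z_i\in C_c^\infty(\partial\Omega\times(0,T])$ and $f_i\in C_c^\infty(Q_T)$ take values in $[0,M]$. We put
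\[
L=2+NM\big(1+T+1/\Phi(1)\big).
\]
Unless otherwise stated, $C$ depends only on $a,T,n,N,M$ and $\Phi(1)$. By \eqref{eq:growth}, $\Phi(L)$ and $1/\Phi(L)$ are bounded by such a constant.

\begin{prop}[Existence of smooth solutions]\label{prop:smooth}
Problem \eqref{eq:u} has a solution $\mathbf u\in C^\infty(\overline{Q_T})$ with $u_i\ge0$ and $\delta\le w<L$.
\end{prop}

\begin{proof}
Apply (A) with a coefficient $A$ equal to $\Phi'$ on $[\delta,L]$, initial value $w^0$ and boundary value $\beta(g^D)$. The data are compatible, since near $\partial\Omega\times\{0\}$ both values equal $\delta$ and $F=0$. We have $\delta\le w^0\le1+NM$, $0\le F\le NM$ and, by \eqref{eq:growth}, $\delta\le\beta(g^D)\le1+NM/\Phi(1)$. The maximum principle gives $\delta\le w<L$, so $w$ solves \eqref{GPME}.

With $\ro=\Phi(w)/w$ now known, \eqref{eq:u} consists of $N$ linear uniformly parabolic problems. Their data are compatible, because by \eqref{GPME} all derivatives of $w$, and hence of $\ro$, vanish on $\partial\Omega\times\{0\}$. The solutions $u_i$ given by (A) are non-negative by the maximum principle. Their sum solves the same linear problem as $w$, and so equals $w$.
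\end{proof}

\begin{prop}[Energy estimates]\label{prop:energy}
This solution satisfies \eqref{eq:energy}. Moreover, if $G\in C^\infty(\overline{Q_T})$ equals $g^D$ on $\Sigma_T$ and $0\le G\le\Phi(1)+NM$, then
\begin{equation}\label{eq:global}
\|\nabla\Phi(w)\|_{L^2(Q_T)}^2\le\|\nabla G\|_{L^2(Q_T)}^2+C\big(|\Omega|+\|\partial_tG\|_{L^1(Q_T)}\big).
\end{equation}
\end{prop}

\begin{proof}
Let $v=\Phi(w)$, $\Psi(s)=\int_0^s\Phi$ and $c=u_i/w\in[0,1]$, so that $\ro u_i=vc$. The equations $\partial_tw=\Delta v+F$ and $\partial_t(wc)=\Delta(vc)+f_i$ give
\[
w\,\partial_tc=v\Delta c+2\nabla v\cdot\nabla c+f_i-cF,
\]
and therefore
\[
|\nabla v|^2+2v|\nabla c|^2=\Delta\big(\tfrac12v^2+vc^2\big)-\partial_t\big(\Psi(w)+wc^2\big)+\big(vF+2cf_i-c^2F\big).
\]
The three expressions in parentheses are bounded by $C$. Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, $\chi=1$ on $\Omega'$ and $|\Delta\chi|\le C/d'^2$. Integrating the identity against $\chi$ yields
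\[
\int_{Q_T}\chi\big(|\nabla v|^2+2v|\nabla c|^2\big)\dd x\dd t\le C|\Omega|\big(1+1/d'^2\big).
\]
This proves \eqref{eq:energy}, since $|\nabla(vc)|^2\le2|\nabla v|^2+2\Phi(L)v|\nabla c|^2$.

Next, multiplying \eqref{GPME} by $v-G$, which vanishes on $\Sigma_T$, we find
\[
\int_{Q_T}\nabla v\cdot\nabla(v-G)=\int_{Q_T}\big(F(v-G)-w\,\partial_tG\big)-\Big[\int_\Omega\big(\Psi(w)-wG\big)\Big]_{t=0}^{t=T}.
\]
The integrand on the left is at least $\frac12(|\nabla v|^2-|\nabla G|^2)$, and \eqref{eq:global} follows.
\end{proof}

\begin{prop}[H\"older estimate]\label{prop:holder}
The solution of Proposition~\ref{prop:smooth} satisfies \eqref{eq:holder} with some $\alpha=\alpha(a,n)\in(0,1)$.
\end{prop}

The proof rests on the following scalar statement.

\begin{lemma}[Reduction of oscillation]\label{lem:osc}
There is $\sigma=\sigma(a,n)\in(0,1/4)$ with the following property. Let $b\in C([0,1])\cap C^1((0,1))$ satisfy
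\begin{equation}\label{eq:b}
a(s-r)\le b(s)-b(r)\le(s-r)^a\qquad\text{for }0\le r\le s\le1,
\end{equation}
and let $v\in C^\infty(P_1)$ satisfy $0<v<1$ and $|\partial_tb(v)-\Delta v|\le\sigma$. Then $v>\sigma$ throughout $P_\sigma$, or $v<1-\sigma$ throughout $P_\sigma$.
\end{lemma}

\begin{proof}
With $\eps=\eps(a,n)\in(0,1)$ to be fixed in Step 2, set
\[
K=(n+2)^2/a,\qquad r_*=\tfrac12e^{-4n/\eps},\qquad\sigma=\tfrac14e^{-K/r_*^2}.
\]

\smallskip\noindent\textbf{Step 1: A ball on which $v$ is almost constant.}
The function $\Gamma(s)=\int_0^s\xi b'(\xi)\dd\xi$ takes values in $[0,1]$, and
\[
\Delta(v^2/2)=|\nabla v|^2+v\Delta v\ge|\nabla v|^2+\partial_t\Gamma(v)-1 .
\]
Hence $W(x)=\frac12\int_{-1}^{-1/2}v^2\dd t$ satisfies $0\le W\le\frac14$ and $\int_{-1}^{-1/2}|\nabla v|^2\dd t\le\Delta W+2$. The formula $\frac{\mathrm d}{\mathrm dr}\fint_{\partial B_r}W=\frac rn\fint_{B_r}\Delta W$ now gives
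\[
\int_0^1\int_{-1}^{-1/2}\Big(r^2\fint_{B_r}|\nabla v|^2\dd x\Big)\dd t\,\frac{\mathrm dr}r
\le n\Big(\fint_{\partial B_1}W-W(0)\Big)+1\le2n .
\]
The rectangle $[r_*,\frac12]\times[-1,-\frac12]$ has measure $2n/\eps$ for $\mathrm dr\,\mathrm dt/r$. It therefore contains a point $(r,t_0)$ with $r^2\fint_{B_r}|\nabla v(x,t_0)|^2\dd x\le\eps$. Put
\[
V(y,s)=v(ry,t_0+r^2s),\qquad|y|\le1,\quad0\le s\le S:=-t_0/r^2 .
\]
Then $2\le S\le r_*^{-2}$ and $|\partial_sb(V)-\Delta V|\le\sigma\le e^{-Ks}$. The lemma is unchanged when $v$ and $b(\xi)$ are replaced by $1-v$ and $-b(1-\xi)$, so we may assume $\fint_{B_1}V(y,0)\dd y\ge\frac12$. By Poincar\'e's inequality,
\begin{equation}\label{eq:small}
\int_{B_1}\big(\tfrac12-V(y,0)\big)_+\dd y\le C(n)\sqrt\eps .
\end{equation}

\smallskip\noindent\textbf{Step 2: Extinction below a barrier.}
Let $q=1-|y|^2$ and $\psi=\frac12e^{-Ks}q^2$. Then $\partial_s\psi\le0$ and
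\begin{equation}\label{eq:barrier}
\Delta\psi-a\,\partial_s\psi=e^{-Ks}\Big(2+\tfrac12\big(2-(n+2)q\big)^2\Big)\ge2e^{-Ks}.
\end{equation}
The function $g=(\psi-V)_+$ vanishes on $\partial B_1$. Define
\[
E(s)=\int_{B_1}\int_V^1(\psi-\xi)_+\,b'(\xi)\dd\xi\dd y,\qquad D(s)=\int_{B_1}\big(|\nabla g|^2+g\big)\dd y .
\]
By \eqref{eq:b} we have $\frac a2\int_{B_1} g^2\le E\le\int_{B_1} g^{1+a}$ and $(b(\psi)-b(V))_+\ge ag$. Using \eqref{eq:barrier} and integrating by parts, we obtain
\begin{align*}
E'&=\int_{B_1}\Big(\big(b(\psi)-b(V)\big)_+\partial_s\psi-g\,\partial_sb(V)\Big)\dd y\\
&\le\int_{B_1}g\big(a\,\partial_s\psi-\Delta V+e^{-Ks}\big)\dd y\\
&\le\int_{B_1}g\big(\Delta(\psi-V)-e^{-Ks}\big)\dd y\ \le\ -e^{-Ks}D .
\end{align*}
On the other hand, (C) gives $\|g\|_2^2\le C(n)D^{1+2/(n+2)}$, so by H\"older's inequality
\[
E\le\|g\|_1^{1-a}\|g\|_2^{2a}\le C(n)D^{1+2a/(n+2)} .
\]
Let $\kappa=2a/(n+2+2a)$. The last two displays show that $(E^\kappa)'\le-c_0$ at every $s\in[0,1]$ where $E>0$, with $c_0=c_0(a,n)>0$ independent of $\eps$. Since $E(0)\le C(n)\sqrt\eps$ by \eqref{eq:small}, we can fix $\eps=\eps(a,n)$ so that $E(0)^\kappa\le c_0$. As $E$ is nonincreasing, it then vanishes on $[1,S]$. Thus
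\[
V\ge\psi\ge\tfrac9{32}e^{-KS}>\sigma\qquad\text{on }\overline{B_{1/2}}\times[1,S].
\]
In other words, $v>\sigma$ on $\overline{B_{r/2}}\times[t_0+r^2,0]$. This set contains $P_\sigma$, because $\sigma\le r_*/2$ and $t_0+r^2\le-1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holder}]
We first normalize, then treat $v=\Phi(w)$, and finally the species.

\smallskip\noindent\textbf{Step 1: Normalization.}
Fix $(x_0,t_0)\in\Omega'\times(\tau,T)$, and let $\ell=\sqrt{\Phi(L)/L}$ and $R=\min\{1,d'/\ell,\sqrt\tau\}$. Replace $\mathbf u$ and $\mathbf f$ by $\mathbf u/L$ and $R^2\mathbf f/L$, evaluated at $(x_0+\ell Rx,t_0+R^2t)$, and replace $\Phi(s)$ by $\Phi(Ls)/\Phi(L)$. This preserves the system and \eqref{H2}. Now $\Phi(1)=1$, and by \eqref{eq:growth} we have on $P_1$
\[
0<v<1,\qquad0\le u_i\le w\le v^a,\qquad v\le\ro\le1,\qquad0\le f_i\le F\le1 .
\]
It suffices to show that
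\begin{equation}\label{eq:goal}
|u_i(X)-u_i(0)|\le C(a,n)|X|^\alpha\qquad\text{for }X\in P_{1/2}.
\end{equation}
Indeed, the same inequality is trivial for $|X|>1/2$. Taking for $(x_0,t_0)$ the later of two given points and scaling back, we bound the H\"older seminorm by $CR^{-\alpha}\le C/R$, which gives \eqref{eq:holder}. In the rest of the proof $C$ depends only on $a$ and $n$.

\smallskip\noindent\textbf{Step 2: The total concentration.}
We have $\partial_t\beta(v)=\Delta v+F$. For $0\le r<s$ and $0<\xi\le s$, hypothesis \eqref{H2} and the monotonicity of $\beta(\xi)/\xi$ give
\begin{equation}\label{eq:slope}
\beta'(\xi)\ge a\frac{\beta(\xi)}\xi\ge a\frac{\beta(s)}s\ge a\frac{\beta(s)-\beta(r)}{s-r}.
\end{equation}
Differentiating $(\beta(s)-\beta(r))/(s-r)^a$ in $s$ and in $r$, we see from \eqref{eq:slope} that this quotient does not decrease when the interval $(r,s)$ is enlarged. These two facts show that, for every interval $I=(l,l+\omega)\subset(0,1)$, the function
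\[
b_I(\xi)=\frac{\beta(l+\omega\xi)}{\theta_I\,\omega},\qquad\text{where }\theta_I=\fint_I\beta',
\]
satisfies \eqref{eq:b}. Also $\theta_I\ge a$, by \eqref{eq:slope} with $(r,s)=(0,1)$.

Let $r_j=\sigma(\sigma/2)^j$ and $\omega_j=(1-\sigma)^j$. We claim that there are intervals $I_j=(l_j,l_j+\omega_j)\subset(0,1)$ such that
\begin{equation}\label{eq:induction}
v\in I_j\quad\text{on }\overline{B_{r_j}}\times[-\theta_{I_j}r_j^2,0].
\end{equation}
Take $I_0=(0,1)$, for which $\theta_{I_0}=1$. Given $I_j$, we have $r_j^2F/\omega_j\le\sigma$, so Lemma~\ref{lem:osc} applies to $b_{I_j}$ and
\[
\big(v(r_jx,\theta_{I_j}r_j^2t)-l_j\big)/\omega_j .
\]
It gives an interval $I_{j+1}\subset I_j$ of length $\omega_{j+1}$ that contains the values of $v$ on $\overline{B_{\sigma r_j}}\times[-\theta_{I_j}\sigma^2r_j^2,0]$. Since $\theta_{I_{j+1}}\le\theta_{I_j}/(1-\sigma)\le2\theta_{I_j}$, the claim follows.

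The cylinder in \eqref{eq:induction} contains $P_{ar_j}$, and the origin can be replaced by any point of $P_{1/2}$. Hence, with $\gamma=\log(1-\sigma)/\log(\sigma/2)\in(0,1)$,
\begin{equation}\label{eq:v}
[v]_{\gamma;P_{1/2}}\le H\qquad\text{for some }H=H(a,n)\ge1 .
\end{equation}

\smallskip\noindent\textbf{Step 3: The species.}
Let $\mu=v(0)$, $\ro_0=\ro(0)\in[\mu,1]$ and $\lambda=(\mu/(2H))^{1/\gamma}\le\frac12$. Denote by $\tilde u,\tilde v,\tilde\ro,\tilde f$ the functions $u_i$, $v/\mu$, $\ro/\ro_0$, $\lambda^2f_i$ evaluated at $(\lambda\sqrt{\ro_0}\,x,\lambda^2t)$. Then
\[
\partial_t\tilde u=\Delta(\tilde\ro\tilde u)+\tilde f\quad\text{in }P_1,\qquad0\le\tilde u,\tilde f\le1 .
\]
By \eqref{eq:v}, $[\tilde v]_{\gamma;P_1}\le\frac12$, and so $\frac12\le\tilde v\le\frac32$. Moreover $\tilde\ro=h(\tilde v)$, where $h(\xi)=\xi\beta(\mu)/\beta(\mu\xi)$ satisfies $h(1)=1$ and $0\le\xi h'\le h$. Thus $h(\xi)$ lies between $1$ and $\xi$, and $0\le h'\le2$ on $[\frac12,\frac32]$. It follows that $\frac12\le\tilde\ro\le\frac32$ and $[\tilde\ro]_{\gamma;P_1}\le1$.

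Let $p$ be the heat potential of $\tilde f\mathbf 1_{P_1}$. It is smooth in $B_1\times[-1,0]$, where $\partial_tp-\Delta p=\tilde f$ and $p(\cdot,-1)=0$. Let $U_0$ solve $\Delta U_0=\tilde u(\cdot,-1)$ in $B_1$ with zero boundary values, so that $|U_0|\le1$, and set
\[
U(x,t)=U_0(x)+\int_{-1}^t(\tilde\ro\tilde u-p)(x,s)\dd s .
\]
Then $|U|\le C$. Since $\Delta(\tilde\ro\tilde u-p)=\partial_t(\tilde u-p)$, we have
\[
\Delta U=\tilde u-p,\qquad\partial_tU=\tilde\ro\,\Delta U+(\tilde\ro-1)p .
\]
By (B), $\|\tilde u\|_{\gamma;P_{1/2}}=\|\Delta U+p\|_{\gamma;P_{1/2}}\le C$. Scaling back, we get
\begin{equation}\label{eq:species}
|u_i(X)-u_i(0)|\le C\Big(\frac{|X|}{\lambda\sqrt{\ro_0}}\Big)^\gamma\le C\frac{|X|^\gamma}{\mu^2}\qquad\text{for }X\in P_{1/2},
\end{equation}
the first inequality being trivial when $|X|>\lambda\sqrt{\ro_0}/2$.

If $\mu\ge|X|^{\gamma/3}$, the right side of \eqref{eq:species} is at most $C|X|^{\gamma/3}$. Otherwise \eqref{eq:v} shows that both $u_i(X)$ and $u_i(0)$ lie between $0$ and $(\mu+H|X|^\gamma)^a\le C|X|^{a\gamma/3}$. This proves \eqref{eq:goal} with $\alpha=a\gamma/3$.
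\end{proof}

\section{Weak solutions}\label{sec:weak}

We return to the assumptions of Theorem~\ref{thm:main}. A \emph{test function} is any $\ff\in C^{2,1}(\overline{Q_T})$ that vanishes on $\Sigma_T$ and at $t=T$. The following notions are those of \cite{KMV}.

\begin{definition}[Weak solutions]
A bounded non-negative $\mathbf u$ is a \emph{very weak solution} of \eqref{eq:u} if, for every $i$ and every test function,
\begin{equation}\label{eq:weak}
\int_{Q_T}\big(u_i\partial_t\ff+\ro u_i\Delta\ff+f_i\ff\big)+\int_\Omega u_i^0\ff(\cdot,0)=\int_{\Sigma_T}z_i^D\,\partial_\nu\ff .
\end{equation}
Very weak solutions of \eqref{GPME} are defined in the same way, with $w,\Phi(w),F,w^0,g^D$ in place of $u_i,\ro u_i,f_i,u_i^0,z_i^D$. A bounded non-negative $w$ is a \emph{weak energy solution} of \eqref{GPME} if $\Phi(w)$ belongs to $L^2(0,T;H^1(\Omega))$, has trace $g^D$, and for every test function
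\[
\int_{Q_T}\big(w\,\partial_t\ff-\nabla\Phi(w)\cdot\nabla\ff+F\ff\big)+\int_\Omega w^0\ff(\cdot,0)=0 .
\]
\end{definition}

Adding the identities \eqref{eq:weak} shows that $|\mathbf u|_1$ is a very weak solution of \eqref{GPME} whenever $\mathbf u$ is one of \eqref{eq:u}.

\begin{prop}[Uniqueness]\label{prop:unique}
Each of the problems \eqref{GPME} and \eqref{eq:u} has at most one non-negative bounded very weak solution.
\end{prop}

\begin{proof}
Suppose that $h,\zeta\in L^2(Q_T)$ satisfy $h\zeta\ge0$ and $\int_{Q_T}(h\,\partial_t\ff+\zeta\Delta\ff)=0$ for all test functions. We claim that $h=0$. Let $e_j\in C^\infty(\overline\Omega)$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\lambda_j>0$. Let $h_j(t)$ and $\zeta_j(t)$ be the coefficients of $h$ and $\zeta$ in this basis. The test functions $\eta(t)e_j(x)$ with $\eta(T)=0$ give $h_j(t)=-\lambda_j\int_0^t\zeta_j$ for a.e.\ $t$. By Parseval's formula, for a.e.\ $t$,
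\[
\sum_j\frac{h_j(t)^2}{2\lambda_j}=-\sum_j\int_0^th_j\zeta_j\dd s=-\int_0^t\int_\Omega h\zeta\dd x\dd s\le0,
\]
which proves the claim.

For two solutions of \eqref{GPME}, take $h=w^1-w^2$ and $\zeta=\Phi(w^1)-\Phi(w^2)$. It follows that two solutions of \eqref{eq:u} have the same $w$, hence the same $\ro$, and we can take $h=u_i^1-u_i^2$ and $\zeta=\ro h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness is Proposition~\ref{prop:unique}. For existence, let $\eta_k\ge0$ be smooth, of unit mass and supported in $[1,1+1/k]$. Put
\[
\Phi_k(s)=c_k\int\Phi(\xi s)\,\eta_k(\xi)\dd\xi,
\]
where $c_k\to1$ is chosen so that $\Phi_k(1)=\Phi(1)$. Then $\Phi_k$ is smooth on $(0,\infty)$, and $\Phi_k(s)/s\to\Phi(s)/s$ locally uniformly on $[0,\infty)$. Each $\Phi_k$ satisfies \eqref{H2}, because the inequalities $\Phi\le s\Phi'\le\Phi/a$ are linear in $\Phi$ and invariant under dilations.

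Choose data of the form \eqref{eq:lift}, with $\Phi_k$ and $\delta=1/k$, that converge in $L^1$ to $\mathbf u^0,\mathbf z^D,\mathbf f$. Let $\mathbf u^k$ be the solutions given by Proposition~\ref{prop:smooth}. They are bounded by $L$, and by Propositions~\ref{prop:energy} and~\ref{prop:holder} they satisfy \eqref{eq:holder} and \eqref{eq:energy} uniformly in $k$. Along a subsequence, $\mathbf u^k\to\mathbf u$ locally uniformly in $Q_T$, and hence $\ro^k\mathbf u^k\to\ro\mathbf u$ pointwise and boundedly. We may therefore pass to the limit in \eqref{eq:weak} and \eqref{eq:holder}, and also in \eqref{eq:energy} by weak lower semicontinuity. This proves (i)--(iii).

Assume finally \eqref{eq:bdry}. We then choose the approximate boundary data as follows. Replacing $Z_i^D$ by $\min\{Z_i^D,M\}$ does not change its trace, so we may suppose $Z_i^D\le M$. Extend $Z_i^D$ by reflection across $\partial\Omega$ and across $t=0,T$, and mollify. Then multiply by a smooth nondecreasing function of $t$ that vanishes near $0$ and equals $1$ for $t\ge1/k$. This gives smooth functions $0\le\hat Z_i^k\le M$ that converge to $Z_i^D$ in $L^2(0,T;H^1(\Omega))$, with $\partial_t\hat Z_i^k$ bounded in $L^1(Q_T)$. We use their traces in \eqref{eq:lift}.

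By \eqref{eq:global} with $G^k=\Phi_k(1/k)+\sum_i\hat Z_i^k$, the functions $\Phi_k(w^k)-G^k$ are bounded in $L^2(0,T;H_0^1(\Omega))$. Their limit $\Phi(w)-\sum_iZ_i^D$ thus belongs to this space. So $\Phi(w)\in L^2(0,T;H^1(\Omega))$ has trace $g^D$, and Green's formula turns the very weak formulation of \eqref{GPME} into the energy formulation. This proves (iv).
\end{proof}

\end{document}
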